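\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Proof of the Interface Exponent Relation in Imaginary-time Quantum Relaxation with Semi-ordered Initial States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a critical quantum Ising model relaxes in imaginary time $\tau$ from a sharp domain wall, the order parameter next to the wall decays with an exponent $\beta_1/\nu z$. Simulations suggest that $\beta_1=\beta+\nu$, which has been attributed to an assumed analyticity of the scaling function. We prove this relation from the scaling of the homogeneous system alone. At every distance $x$ from the wall, down to one lattice spacing, the order parameter is within constant factors of $\min(1,x/\tau)M_+(\tau)$, where $M_+$ describes the relaxation of the fully ordered state. The profile is concave, has bounded curvature, and is linear at the wall. The result is unconditional for the one-dimensional model and for the two-dimensional model with a finite, isotropic time step, which is the critical Ising model on the cubic lattice. For the two-dimensional model in continuous time it requires only the usual homogeneous power laws. The inequality $\beta_1\le\beta+\nu$ holds in every dimension without hyperscaling.
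\end{abstract}

\maketitle

Imaginary-time evolution is a standard route to quantum ground states, in simulations and more recently on quantum computers~\cite{Motta}. At a quantum critical point the route itself is universal. From a fully ordered state the order parameter decays as $\tau^{-\beta/\nu z}$, where $\beta$, $\nu$ and $z$ are the order parameter, correlation length and dynamic exponents~\cite{Yin,Shu}. Other initial states can bring in new exponents, such as that of the initial slip. For each of them one wants to know whether it is independent of the equilibrium ones.

A domain wall raises this question. For classical dissipative dynamics, Zhou and Zheng~\cite{Zhou} found an interface exponent $\beta_1$. Li, Yin and Shu~\cite{LYS} found its quantum counterpart and measured $\beta_1/\nu=1.121(9)$ and $1.52(6)$ in the one-dimensional (1D) and two-dimensional (2D) quantum Ising models. They noted that $\beta_1=\beta+\nu$ would follow from an analytic scaling function, and that scaling arguments alone leave $\beta_1$ undetermined. In 1D the relation agrees with boundary conformal field theory~\cite{BX,CHL}, and the corresponding planar classical model is under rigorous control~\cite{CHI}. These methods are confined to the plane, and we know of no proof in 2D.

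Here we derive the relation from correlation inequalities. A reflection argument shows that the profile is concave, which gives $\beta_1\le\beta+\nu$. For the converse we slide the wall. The effects of successive shifts add up exactly, and their total is limited by a free energy that stays bounded at criticality. One shift therefore changes the state on the scale $\tau$ only by $O(1/\tau)$, and this rules out a cusp at the wall.

Throughout, the first spatial coordinate $x$ is a half-integer, and the semi-ordered state $|\psi_0\rangle$ has $\sigma^z={\rm sgn}\,x$. The local order parameter is
\begin{equation}
M(x,\tau)=\frac{\langle\psi_0|e^{-\tau H}\sigma^z_x e^{-\tau H}|\psi_0\rangle}{\langle\psi_0|e^{-2\tau H}|\psi_0\rangle},
\end{equation}
with $H$ the $d$-dimensional Hamiltonian~(\ref{H}) below. It is odd in $x$. The same quantity for the all-up initial state is $M_+(\tau)$. The letters $c,C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$.

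{\it Scaling theory.} The scaling form proposed in Ref.~\cite{LYS} is
\begin{equation}
M=\tau^{-\beta/\nu z}f(x\tau^{-1/z}),
\end{equation}
with $f(X)\propto X^\omega$ at small $X$ and $\omega=(\beta_1-\beta)/\nu$. We do not assume this form. Our input concerns two quantities that involve no wall.

Let $p=(x,{\bf y},t)$ be a space-time point, $\|\cdot\|$ the maximum norm, and $B_R(p)$ the open cube of radius $R$ about $p$. We write $B_R$ for the cube about the origin. Let $m(R)$ be the magnetization at a site $p$ when all spins outside $B_R(p)$ are frozen up. Let $G(p,q)$ be the ground-state correlation of $\sigma^z$ in imaginary time. We say that {\it homogeneous scaling} holds if there are $0<\alpha_1\le\alpha_2<(d+1)/2$ such that, for $1\le r\le R$,
\begin{subequations}\label{S}
\begin{gather}
c(r/R)^{\alpha_2}\le m(R)/m(r)\le C(r/R)^{\alpha_1},\label{S1}\\
G(p,q)\ge c\,m(R)^2\quad\text{for }\|p-q\|\le R.\label{S2}
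\end{gather}
\end{subequations}
This is weaker than the familiar laws
\begin{equation}\label{power}
m(R)\asymp R^{-\beta/\nu},\quad G\asymp(1+\|p-q\|)^{-2\beta/\nu},
\end{equation}
with $0<\beta/\nu<(d+1)/2$, which express hyperscaling and $z=1$.

{\bf Theorem 1.} {\it Let $d\ge1$ and suppose $m(R)\to0$. On $x>0$, $M(x,\tau)$ is nondecreasing and concave. For half-integers $0<x\le\ell$,}
\begin{equation}\label{T1}
M_+(\tau)\ge M(x,\tau)\ge\frac{x}{\ell}\,[M_+(\tau)-2m(\ell)].
\end{equation}

The assumption says that there is no spontaneous magnetization. It holds at the critical point in every dimension~\cite{Pfeuty,Bjornberg}. If $m$ and $M_+$ obey the same power law, taking $\ell$ to be a large multiple of $\tau$ gives $\omega\le1$.

{\bf Theorem 2.} {\it Assume homogeneous scaling. Then $M_+(\tau)\asymp m(\tau)$, and the following hold uniformly in $\tau\ge1$ and $x>0$.}

(i) {\it The profile obeys}
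\begin{equation}\label{main}
M(x,\tau)\asymp\min(1,x/\tau)\,M_+(\tau).
\end{equation}

(ii) {\it It has bounded curvature and is linear at the wall:}
\begin{gather}
|M(x{+}1,\tau)-2M(x,\tau)+M(x{-}1,\tau)|\le\frac{CM_+(\tau)}{\tau^2},\label{curv}\\
1-\frac{Cx}{\tau}\le\frac{M(x,\tau)}{2xM(\frac12,\tau)}\le1.\label{lin}
\end{gather}

(iii) {\it For any initial state with nonnegative amplitudes in the $\sigma^z$ basis, the order parameters at neighboring sites differ by at most $CM_+(\tau)/\tau$.}

(iv) {\it In a periodic system with two domains of side $L$, the ratio of $M(\frac12,\tau)$ to its infinite-volume value tends to $1$ as $L/\tau\to\infty$.}

Under Eq.~(\ref{power}), part (i) is the statement
\begin{equation}\label{relation}
\omega=1,\qquad\beta_1=\beta+\nu,
\end{equation}
with no logarithmic correction. Part (iii) shows that no state of that class leaves a larger gradient than the domain wall does, up to a constant. In two cases the hypothesis can be removed.

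{\bf Theorem 3.} {\it Homogeneous scaling, and hence Theorem 2, holds for the critical 1D model, and for the critical 2D model with the isotropic time step defined below.}

{\it Model.} On the hypercubic lattice we take
\begin{equation}\label{H}
H=-J\sum_{\langle ij\rangle}\sigma^z_i\sigma^z_j-\Gamma\sum_i\sigma^x_i .
\end{equation}
The Trotter decomposition with step $\epsilon\le1$ gives a classical ferromagnet with spins $\sigma_p=\pm1$ and $t\in\epsilon\mathbb Z$. Its couplings $K_{pq}$ are $\epsilon J$ in space and $\frac12\ln\coth(\epsilon\Gamma)$ in time. Then $M(x,\tau)$ is the magnetization at $t=0$ when the spins with $|t|\ge\tau$ are frozen to ${\rm sgn}\,x$, and continuous time is the limit $\epsilon\to0$. By the {\it isotropic time step} we mean $\epsilon=1$ and integer $\tau$, with both couplings equal to the critical coupling of the cubic lattice.

We work in a large finite box $\Lambda$ with free boundary. The state in a longitudinal field $h=(h_p)$ has law $P_h$ and expectation $\langle\cdot\rangle_h$, and $h_p=\pm\infty$ freezes a spin. Each estimate below involves finitely many scales. Given these, we take $\Lambda$ so large, and then $\epsilon$ so small, that Eq.~(\ref{S}) holds on them for the classical model, with $G(p,q)=\langle\sigma_p\sigma_q\rangle_0$ and constants changed by a fixed factor. This is possible because $m$ is monotone and $G$ converges uniformly on bounded sets. No constant depends on $\epsilon$ or $\Lambda$, so the final inequalities survive $\epsilon\to0$. The lateral size of the slab is sent to infinity last.

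We use the Griffiths (GKS) and Fortuin--Kasteleyn--Ginibre (FKG) inequalities~\cite{FV}, and two inequalities of Ding, Song and Sun~\cite{DSS}. In any finite Ising ferromagnet, for $h$ of arbitrary sign and $b\ge0$, not both infinite at one site,
\begin{gather}
\langle\sigma_p\rangle_{h+b}-\langle\sigma_p\rangle_{h-b}\le2\langle\sigma_p\rangle_b,\label{DSS1}\\
\langle\sigma_p\sigma_q\rangle_h-\langle\sigma_p\rangle_h\langle\sigma_q\rangle_h\le\langle\sigma_p\sigma_q\rangle_0.\label{DSS2}
\end{gather}
Take $b=\infty$ outside $B_R(p)$ in Eq.~(\ref{DSS1}). By FKG, two systems that differ only outside $B_R(p)$ then satisfy
\begin{equation}\label{local}
|\langle\sigma_p\rangle-\langle\sigma_p\rangle'|\le2m(R).
\end{equation}
In particular, when $m(R)\to0$, the infinite-volume $M$ and $M_+$ do not depend on the lateral boundary condition.

{\it Analytical results.} We begin by folding the system about a plane $x=j$, with $j$ an integer and $\Lambda$ symmetric about it. For $p$ to the right of the plane, with mirror image $\bar p$, put
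\[
s_p=\tfrac12(\sigma_p+\sigma_{\bar p}),\qquad a_p=\tfrac12(\sigma_p-\sigma_{\bar p}).
\]
These variables couple to $h^s_p=h_p+h_{\bar p}$ and $h^a_p=h_p-h_{\bar p}$. A frozen pair $(+,+)$ corresponds to $(h^s,h^a)=(\infty,0)$, and a frozen pair $(+,-)$ to $(0,\infty)$. Let $A=\{p:a_p\ne0\}$. The next lemma goes back to Refs.~\cite{Lebowitz,vB,MMS}; see also Ref.~\cite{JL}.

{\bf Lemma 1.} {\it Suppose $h^s,h^a\ge0$, and let $\Phi(A)$ be increasing in $A$. Then $\langle a_p\rangle\ge0$. Both $\langle a_p\rangle$ and $\langle\Phi\rangle$ are nondecreasing in $h^a$ and nonincreasing in $h^s$.}

{\it Proof.} Given $A$, the spins $a$ on $A$ and $s$ on its complement are independent ferromagnets with couplings $2K_{pq}$. The weight of $A$ is the product of their partition functions and of single-site factors from the bonds across the plane. Adding a site to either ferromagnet multiplies its partition function by the mean of $2\cosh$ of the local field. By GKS this mean increases with the set of sites already present. Hence the law of $A$ satisfies the FKG lattice condition.

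By GKS, $\langle a_q\rangle_A$ is nonnegative and increasing in $A$, $\langle s_q\rangle_A$ is decreasing in $A$, and the $a$ spins are positively correlated given $A$. So $a_p$ and $\Phi$ have nonnegative covariance with $a_q$ and nonpositive covariance with $s_q$. These covariances are the required derivatives. $\square$

{\it Proof of Theorem 1.} Define the even function
\[
u(j)=\tfrac12[M(j+\tfrac12,\tau)-M(j-\tfrac12,\tau)].
\]
Fold about $x=j\ge0$, so that $u(j)$ is the mean of the $a$ spin next to the plane. The frozen pairs within distance $j$ of the plane are $(+,+)$, and all others are $(+,-)$. Raising $j$ by one turns some pairs from $(+,-)$ into $(+,+)$. Lemma 1 gives $u(j)\ge u(j+1)\ge0$, which is monotonicity and concavity. Since
\begin{equation}\label{sum}
M(x,\tau)=\sum_{|j|<x}u(j)
\end{equation}
has $2x$ terms, $M(x,\tau)/x$ is nonincreasing. Equation~(\ref{local}) gives $M(\ell,\tau)\ge M_+(\tau)-2m(\ell)$, and FKG gives $M\le M_+$. $\square$

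To bound $M$ from above we compare entire distributions. For a set $S$ on which $h$ vanishes, let
\[
\Omega_S(h)=\ln\frac{P_h(\text{all spins in $S$ are up})}{P_h(\text{all spins in $S$ are down})}.
\]

{\bf Lemma 2.} {\it Let $h\le h'$ both vanish on $S$. For every configuration $\xi$ of $S$, or of a subset of $S$,}
\begin{equation}\label{ratio}
\left|\ln\frac{P_{h'}(\xi)}{P_h(\xi)}\right|\le\Omega_S(h')-\Omega_S(h).
\end{equation}

{\it Proof.} For finite fields the ratio is proportional to the conditional mean of $\exp\sum_p(h'_p-h_p)\sigma_p$ given $\xi$. By FKG it increases with $\xi$. The right side of Eq.~(\ref{ratio}) is therefore the difference between the largest and smallest values of its logarithm, and zero lies between these values. On a subset of $S$ the ratio is an average of ratios on $S$. Infinite fields follow by a limit. $\square$

The right side of Eq.~(\ref{ratio}) adds up exactly along an increasing sequence of fields. To bound the total, let $W(r,R)$ be $\Omega_{B_r}$ when the spins outside $B_R$ are frozen up. This is the free energy cost of reversing the inner cube against the outer boundary. By Lemma 2 and its proof, $W$ increases with $r$, decreases with $R$, and bounds $|\Omega_{B_r}(h)|$ for every $h$ vanishing in $B_R$.

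{\bf Lemma 3.} {\it Assume homogeneous scaling. For each $w>0$ there is $\kappa\ge1$ such that $W(r,R)\le w$ whenever $r\ge1$ and $R\ge\kappa r$.}

We first use this lemma and then prove it.

{\it Proof of Theorem 2.} Fix $\kappa$ for $w=\frac12$. Fold about $x=0$ and let $o=(\frac12,{\bf0},0)$. Let $v(R)$ be $\langle a_o\rangle$ when the spins outside $B_R$ are frozen to ${\rm sgn}\,x$. For an integer $n\ge1$, let $F$ be the conditional mean of $a_o$ given the spins outside $B_n$. It depends only on spins in $B_{2n}$, and it is the same function in all systems with no field in $B_n$.

{\it Step 1: the size of $F$.} We claim that every boundary condition outside $B_{3\kappa n}$ gives
\begin{equation}\label{F}
\langle|F|\rangle\le e^2v(n).
\end{equation}
Start with the boundary condition ${\rm sgn}\,x$. Let $\Phi(A)$ be the mean of $a_o$ in the ferromagnet on $A$ with $a=+1$ on $A\setminus B_n$, and set $\Phi=0$ if $o\notin A$. It increases with $A$ by GKS.

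Condition on $A$ as well as on the spins outside $B_n$. By FKG and spin reversal, the conditional mean of $a_o$ has modulus at most $\Phi(A)$. Hence $\langle|F|\rangle\le\langle\Phi\rangle$. Now send $h^a\to\infty$ outside $B_n$. By Lemma 1 this can only increase $\langle\Phi\rangle$, and the limit is $v(n)$.

For other boundary conditions apply Lemma 2 with $S=B_{3n}$. Each law on $S$ is within a factor $e^{2w}=e$ of the law with the up boundary. Any two are thus within a factor $e^2$, which proves Eq.~(\ref{F}).

{\it Step 2: sliding the wall.} Let $\mathcal B$ be a rectangular box centered at the origin. Let $h^0$ vanish in $\mathcal B$ and equal $\infty\cdot{\rm sgn}\,x$ outside. With $\hat x$ the unit vector along $x$, put $h^j_p=h^0_{p+j\hat x}$ and $u_{\mathcal B}(j)=\langle a_o\rangle_{h^j}$. Thus $2u_{\mathcal B}(j)$ is the magnetization difference across the plane $x=j$ in the unshifted system.

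Along every line parallel to $\hat x$, $h^0$ is nondecreasing. Therefore $h^j\le h^{j+1}$. Suppose that $h^j,\dots,h^{j+n}$ all vanish in $B_{3\kappa n}$. With $S=B_{3n}$,
\[
\sum_{i=j}^{j+n-1}[\Omega_S(h^{i+1})-\Omega_S(h^i)]\le2w=1.
\]
Some term $i$ is at most $1/n$. By Lemma 2, the laws for $h^i$ and $h^{i+1}$ agree on $B_{3n}$ within a factor $e^{1/n}$. After a translation, the laws for $h^j$ and $h^{j+1}$ agree within this factor on $B_{3n}+(i-j)\hat x$, which contains $B_{2n}$. Since $u_{\mathcal B}(j)=\langle F\rangle_{h^j}$, Eq.~(\ref{F}) yields the key estimate
\begin{align}
|u_{\mathcal B}(j+1)-u_{\mathcal B}(j)|&\le(e^{1/n}-1)e^2v(n)\nonumber\\
&\le13\,v(n)/n.\label{key}
\end{align}

{\it Step 3: iteration.} Take $\mathcal B=B_R$ with $R$ large, and $n=\lfloor R/(3\kappa+2)\rfloor$. Then Eq.~(\ref{key}) applies for $0\le j<n$, and $u_{\mathcal B}(0)=v(R)$. For $1\le N\le n$, the sum $\sum_{j=0}^{N-1}u_{\mathcal B}(j)$ is half the difference of two magnetizations, each of modulus at most $m(n)$. Therefore
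\[
v(R)\le\frac{m(n)}{N}+\frac{13N}{n}\,v(n).
\]
Put $\lambda(R)=Rv(R)/m(R)$. By Eq.~(\ref{S1}), $Rm(n)/[nm(R)]\le C_1$ for a constant $C_1\ge1$. Choose $\delta=1/(52C_1)$ and $N=\lceil\delta n\rceil$. Once $n\ge1/\delta$ we have $N\le2\delta n$, and so
\[
\lambda(R)\le C_1/\delta+\tfrac12\lambda(n).
\]
Since $v\le1$, $\lambda$ is bounded on any bounded range of $R$. By induction it is bounded for all $R\ge1$:
\begin{equation}\label{v}
v(R)\le Cm(R)/R.
\end{equation}

{\it Step 4: the slab.} FKG gives $M_+(\tau)\le m(\tau)$. Take two points on one site, at times $0$ and $2\tau$, and freeze the planes $t=-\tau,\tau,3\tau$ up. By GKS their correlation $G$ is at most $M_+(\tau)^2$. With Eq.~(\ref{S}) this gives $M_+(\tau)\asymp m(\tau)$.

Lemma 1 gives $u(0)\le v(\tau)$. Equations~(\ref{sum}) and (\ref{v}) then give the upper bound in (i). For the lower bound, Eq.~(\ref{S1}) provides $\ell\asymp\tau$ with $2m(\ell)\le M_+(\tau)/2$. Apply Theorem 1, using monotonicity for $x>\ell$.

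In the other parts we may assume $\tau\ge3\kappa$. For bounded $\tau$, parts (ii) and (iii) hold by enlarging $C$, and (iv) follows from Eq.~(\ref{local}). Put $n=\lfloor\tau/3\kappa\rfloor$.

For (ii), let $\mathcal B$ have duration $2\tau$ and lateral size tending to infinity. Then Eq.~(\ref{key}) applies to every $j$, and with Eq.~(\ref{v}) it gives Eq.~(\ref{curv}). It follows that
\[
0\le u(0)-u(j)\le C|j|M_+(\tau)/\tau^2 .
\]
Summing over $|j|<x$ and using $u(0)\asymp M_+(\tau)/\tau$ proves Eq.~(\ref{lin}).

For (iii), nonnegative amplitudes make the path measure a mixture of boundary conditions at $t=\pm\tau$. Since $|\langle a_o\rangle|\le\langle|F|\rangle$, Eqs.~(\ref{F}) and (\ref{v}) give the bound. Lattice symmetries carry it to every bond.

For (iv), let $h$ freeze the spins of $B_{L/3}$ with $|t|\ge\tau$ to ${\rm sgn}\,x$, and let $b=\infty$ outside $B_{L/3}$. Lock all spins of $S=B_{2n}$ into one spin. Its magnetization is $\tanh(\Omega_S/2)$, and a field acting on it shifts $\Omega_S$ by a constant. Choose that field so that the shifted values of $\Omega_S(h\pm b)$ are opposite. Then Eq.~(\ref{DSS1}) gives
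\[
\Omega_S(h+b)-\Omega_S(h-b)\le2W,\qquad W=W(2n,L/3).
\]
The periodic and infinite systems are both mixtures of boundary conditions between $h-b$ and $h+b$. By Lemma 2, their laws on $S$ agree within a factor $e^{4W}$. Their values of $\langle a_o\rangle$ thus differ by at most $(e^{4W}-1)e^2v(n)$. By Lemma 3, Eq.~(\ref{v}) and part (i), this is negligible against $M(\frac12,\tau)$ as $L/\tau\to\infty$. $\square$

We now turn to Lemma 3. Steps 1 and 2 of its proof adapt the method of Li, Mei and Xia~\cite{LMX} for the cubic lattice. That method cancels the magnetization on a separating layer and varies the couplings with all magnetizations held fixed. We give the argument in full, since we need it uniformly in $\epsilon$ and with an arbitrarily small bound.

{\it Proof of Lemma 3.} Let $I$ be the event that all spins in $B_r$ are up, and $O$ the event that all spins outside $B_R$ are up. Put
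\[
k(r,R)=\frac{P_0(I\cap O)}{P_0(I)P_0(O)},
\]
and define $k'$ likewise with the inner spins down. Then $e^W=k/k'$. By GKS, conditioning on $O$ makes it more likely that the inner spins all agree, so $k+k'\ge2$. It suffices to make $k$ close to $1$. By monotonicity of $W$, we may assume that $r$ is large.

For a finite field $h\ge0$, write
\[
X=\sum_ph_p\sigma_p,\quad\mathcal E(h)=\langle X^2\rangle_0,\quad(Gh)_p=\langle\sigma_pX\rangle_0 .
\]
By Eq.~(\ref{DSS2}), the variance of $X$ in any field is at most $\mathcal E(h)$. Hence $\langle e^X\rangle_0\le e^{\mathcal E(h)/2}$, and GKS gives
\begin{equation}\label{resp}
\langle\sigma_p\rangle_h=\frac{\langle\sigma_p\sinh X\rangle_0}{\langle e^X\rangle_0}\ge(Gh)_p\,e^{-\mathcal E(h)/2}.
\end{equation}
Freezing all spins outside two nonadjacent cubes about $p$ and $q$ gives, by GKS,
\begin{equation}\label{Gup}
G(p,q)\le m\big((\|p-q\|-1)/2\big)^2,\qquad\|p-q\|>1.
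\end{equation}
Thus $G(p,q)\le Cm(1+\|p-q\|)^2$ for all $p,q$. Since $2\alpha_2<d+1$, summing over distances shows that a uniform field of total strength $\bar h=\sum_ph_p$ on a cube of radius $\rho\ge1$ has
\begin{equation}\label{unif}
\mathcal E(h)\le C\bar h^2m(\rho)^2.
\end{equation}

{\it Step 1: a criterion.} Let $b=\infty$ in $B_r$ and outside $B_R$, and $b=0$ elsewhere. Let $\Sigma$ be a set of unfrozen sites that meets every path between the two frozen regions. We claim that
\begin{equation}\label{crit}
\langle\sigma_p\rangle_h\ge2\langle\sigma_p\rangle_b\ \text{on }\Sigma\quad\Longrightarrow\quad\ln k\le\tfrac12\mathcal E(h).
\end{equation}
Let $Q=P_{b-h}$, with magnetizations $\mu_p$. By Eq.~(\ref{DSS1}) and spin reversal,
\[
\mu_p\le2\langle\sigma_p\rangle_b-\langle\sigma_p\rangle_{b+h}\le0\quad\text{on }\Sigma .
\]
Write $D$ for relative entropy. The variance bound gives $D(Q\|P_b)=\int_0^1\theta\,{\rm Var}_{b-\theta h}(X)\,d\theta\le\mathcal E(h)/2$. Therefore
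\begin{equation}\label{Dup}
D(Q\|P_0)\le\tfrac12\mathcal E(h)-\ln P_0(I\cap O).
\end{equation}

For couplings $K$, let $P^K_0$ be the zero-field state. Let $\mathcal D(K)$ be the minimum of $D(Q'\|P^K_0)$ over all laws $Q'$ with magnetizations $\mu$. The unique minimizer $Q^K$ is an Ising state with couplings $K$ in some field. By the envelope theorem and Eq.~(\ref{DSS2}),
\[
\frac{\partial\mathcal D}{\partial K_{pq}}=\langle\sigma_p\sigma_q\rangle_{P^K_0}-\langle\sigma_p\sigma_q\rangle_{Q^K}\ge-\mu_p\mu_q .
\]
So $\mathcal D$ does not increase when we switch off every bond between $\{\mu>0\}$ and its complement. Afterwards the two frozen regions are disconnected, because both lie in $\{\mu>0\}$ and $\Sigma$ does not meet this set. The events $I$ and $O$ become independent, and by GKS neither has become more likely. Every admissible $Q'$ is supported on $I\cap O$. Hence
\[
D(Q\|P_0)\ge-\ln[P_0(I)P_0(O)].
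\]
Together with Eq.~(\ref{Dup}), this proves Eq.~(\ref{crit}).

{\it Step 2: $k(r,4r)\le C$.} Take $\Sigma=B_{2r+1}\setminus B_{2r}$, on which $\langle\sigma_p\rangle_b\le m(r)$. Let $\rho=\delta' r\ge1$, with $\delta'$ a small constant. Let $h$ be uniform on $B_{4r}$, with total strength $1/m(\rho)$ on each cube $B_\rho(p)$, $p\in\Sigma$.

Keeping only the field in $B_\rho(p)$ lowers $\langle\sigma_p\rangle_h$. Applying Eqs.~(\ref{S2}), (\ref{resp}) and (\ref{unif}) to this smaller field gives $\langle\sigma_p\rangle_h\ge cm(\rho)$, with $c$ independent of $\delta'$. By Eq.~(\ref{S1}) we can fix $\delta'$ so that this is at least $2m(r)$. The full field has $\bar h\le C/m(\rho)$, so $\mathcal E(h)\le C$ by Eq.~(\ref{unif}). Now apply Eq.~(\ref{crit}).

{\it Step 3: a layer that is cheap to cancel.} Let $Y$ be the conditional probability of $I$ under $P_0$ given the spins outside $B_{4r}$, divided by $P_0(I)$. By FKG and Step 2, $0\le Y\le C$. Outside $B_{4r}$, the magnetization induced by $I$ alone is $\phi_p=\langle\sigma_pY\rangle_0$.

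For $1\le j\le N$, put $\rho_j=4^jr$ and $\Sigma_j=B_{\rho_j+1}\setminus B_{\rho_j}$. Let $h_j$ minimize $\frac12\mathcal E(h)-\sum_ph_p\phi_p$ over nonnegative fields supported on $\Sigma_j$, and let $X_j$ be the corresponding sum. The conditions for a minimum give
\[
Gh_j\ge\phi\ \text{on }\Sigma_j,\qquad E_j:=\mathcal E(h_j)=\langle X_jY\rangle_0 .
\]
By Eq.~(\ref{S}), $E_j\ge c\,\bar h_j^2m(\rho_j)^2$. For $i<j$, Eqs.~(\ref{Gup}) and (\ref{S1}) then give
\[
\langle X_iX_j\rangle_0\le C\bar h_i\bar h_jm(\rho_j)^2\le C4^{-\alpha_1(j-i)}\sqrt{E_iE_j}.
\]
Thus $\langle(\sum_jX_j)^2\rangle_0\le C\sum_jE_j$. By the Cauchy--Schwarz inequality,
\[
\sum_jE_j=\Big\langle Y\sum_jX_j\Big\rangle_0\le C\Big(\sum_jE_j\Big)^{1/2}.
\]
So $\sum_jE_j\le C$, and some $j\le N$ has $E_j\le C/N$.

{\it Step 4: adding the outer boundary.} Let $R\ge4\rho_N$. On $\Sigma_j$, Eq.~(\ref{local}) gives $\langle\sigma_p\rangle_b\le\phi_p+2m(R/2)$. Take $h'$ uniform on $B_{\rho_j}$, with total strength $Cm(R)/m(\rho_j)^2$. By Eq.~(\ref{S}), a large enough $C$ ensures $Gh'\ge2m(R/2)$ on $\Sigma_j$. By Eqs.~(\ref{unif}) and (\ref{S1}), the field $h=4(h_j+h')$ has
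\[
\mathcal E(h)\le C/N+C(\rho_N/R)^{2\alpha_1}.
\]
This is as small as we like if first $N$ and then $R/r$ is large. When $\mathcal E(h)\le1$, Eq.~(\ref{resp}) verifies the condition in Eq.~(\ref{crit}) on $\Sigma_j$. Hence $k$ is as close to $1$ as we like. $\square$

It remains to verify homogeneous scaling in the two cases of Theorem 3.

{\it Proof of Theorem 3.} For the 1D model at $\Gamma=J$, the equal-time correlation at distance $R$ is of order $R^{-1/4}$~\cite{Pfeuty}. In the random-cluster representation, crossing probabilities of rectangles of fixed shape are bounded away from $0$ and $1$, uniformly in size and boundary condition~\cite{JHLi,DLM}. We use these bounds as in the classical case~\cite{DHN}.

Let $\pi(R)$ be the infinite-volume probability that the cluster of a point $p$ reaches distance $R$. An open circuit in $B_{3R}(p)\setminus B_{2R}(p)$ and FKG give $G(p,q)\ge c\pi(4R)^2$ for $\|p-q\|\le R$. A dual circuit in $B_{7R}(p)\setminus B_{5R}(p)$ has probability at least $c$ whatever happens in $B_{4R}(p)$, and it screens the frozen boundary. This gives $m(8R)\le C\pi(4R)$. Hence $G(p,q)\ge cm(8R)^2$. With Eq.~(\ref{Gup}) and the equal-time decay, we obtain $m(R)\asymp R^{-1/8}$ and Eq.~(\ref{S}).

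For the 2D model with the isotropic step, $G$ is the critical correlation on the cubic lattice. Let $G_R$ be its value at distance $R$ along an axis, and put
\[
\chi_R=\sum_{\|q\|\le R}G(0,q),\qquad\mathcal U_R=\sum_{\|q\|\le R}G(0,q)^2 .
\]
We use four known results.

(a) $G_R$ is nonincreasing, and $G(0,q)\ge G_{\|q\|_1}$~\cite{MMS}.

(b) $\chi_R/R^2\le C\chi_r/r^2$ for $1\le r\le R$ (Theorem 5.6 of Ref.~\cite{ADC}).

(c) $\mathcal U_R\le CR^3G_R^2$, a recent bound of Huang~\cite{Huang}.

(d) Given (c), $m(R)^2\asymp G_R$ (Proposition 1.3 of Ref.~\cite{LMX}).

By (a), (c) and the Cauchy--Schwarz inequality, $\mathcal U_R\asymp R^3G_R^2$ and $\chi_R\asymp R^3G_R$. Monotonicity of $\mathcal U_R$ and (b) then give
\[
c(r/R)^{3/2}\le G_R/G_r\le Cr/R .
\]
By (d), Eq.~(\ref{S1}) holds with $\alpha_1=\frac12$ and $\alpha_2=\frac34$. Equation~(\ref{S2}) follows from (a) and $G_{3R}\ge cG_R$. $\square$

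In 1D we conclude that
\[
M(x,\tau)\asymp\tau^{-1/8}\min(1,x/\tau),
\]
so $\beta_1=9/8$ holds on the lattice. In 2D with the isotropic step, without assuming that any exponent exists,
\begin{equation}\label{2D}
M(x,\tau)\asymp\sqrt{G_\tau}\,\min(1,x/\tau).
\end{equation}
In particular $c\tau^{-7/4}\le M(\frac12,\tau)\le C\tau^{-3/2}$. Whenever $G_R=R^{-1-\eta+o(1)}$, Eq.~(\ref{2D}) gives $\beta_1/\nu=(3+\eta)/2$. In continuous time, Eq.~(\ref{relation}) follows from Eq.~(\ref{power}). Inserting the bootstrap estimate $\beta/\nu=0.5181489(10)$~\cite{Kos} gives $\beta_1/\nu=1.5181489(10)$, to be compared with the measured $1.52(6)$.

{\it Discussions.} Theorem 2 supplies the regularity for which analyticity was invoked. Interpolate $M(X\tau,\tau)/M_+(\tau)$ linearly in $X$. By Eq.~(\ref{curv}) and the Arzel\`a--Ascoli theorem, every sequence $\tau\to\infty$ has a subsequence along which these functions and their slopes converge. Each limit $f$ is odd, increases to $1$, is concave for $X>0$, and has a Lipschitz derivative with $f'(0)>0$. Along the same subsequence,
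\[
M(\tfrac12,\tau)/M_+(\tau)\sim f'(0)/2\tau .
\]
The site next to the wall therefore measures the slope of the scaling function, with no extra lattice amplitude. For example, in 1D with $J=\Gamma=1$, the conformal prediction $f=\tanh(\pi X/4)$~\cite{BX,CHL} corresponds to the ratio $\pi/8\tau$.

The upper bound borrows two ideas from elliptic equations: sliding a solution against itself~\cite{BN}, and gaining regularity from differences of translates~\cite{CC}. Criticality enters through Eq.~(\ref{S}), above all in keeping $W$ bounded. Some such input is necessary. Deep in the ordered phase of the cubic-lattice model the interface is rigid~\cite{vB}, and Eq.~(\ref{v}) is false there.

Some points remain open. We have not proved Eq.~(\ref{S}) for the 2D model in continuous time, so that case is conditional on homogeneous scaling. The isotropic case rests on the recent preprints~\cite{LMX,Huang}. We have not shown that the limit $f$ is unique or analytic. For $d\ge3$, Eq.~(\ref{S2}) is expected to fail, and we obtain only $\omega\le1$.

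In summary, the relaxation from a semi-ordered state is fixed, up to constant factors at all distances and times, by the relaxation from the ordered state. The profile is concave in every dimension. Under homogeneous scaling it is linear at the wall, and the interface exponent is $\beta_1=\beta+\nu$.

\begin{thebibliography}{99}
\bibitem{Huang} Huang, Theorem 5.1 of the work cited as [Hua2] in Ref.~\cite{LMX}. We use the bound as stated there, in Eq.~(UB). Reference~\cite{LMX} also points to Theorem 2.11 of Chang, Liu, Ma, and Xu, and credits those authors with a related use of a compensating field.
\end{thebibliography}

\end{document}
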